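# Approximate Proportionality by Online Bidding

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the online allocation of indivisible goods among $n$ agents when each agent's maximum item value (MIV) is predicted in advance. Choo et al. (2026) proved that such predictions allow a deterministic algorithm to guarantee a $1/n$ approximation of proportionality up to one good (PROP1) against an adaptive adversary. We give a short, elementary proof using an auction with play money. Each agent bids her balance times her normalized value, the highest bid wins, and the payment is shared equally. The only invariant is that money is conserved. The same calculation gives their guarantee under prediction error, without knowledge of the error, and their logarithmic guarantee for random allocation. A separate short argument proves the theorem for their original algorithm.

## 1. Introduction

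A platform that distributes advertising slots, computing time or donated food usually has to place each item before it sees the next. *Online fair division* asks what such a platform can promise each participant. One modest promise is *proportionality up to one good* (PROP1): an agent's bundle, together with one further good, should be worth a $1/n$ fraction of her value for all the goods (Conitzer et al., 2017). Without information about the future, an adaptive adversary can defeat every constant approximation of this promise (Neoh and Teh, 2026; Du and Sun, 2026).

One number per agent changes the picture. The main theorem of Choo et al. (2026, Theorem 5.2) gives a deterministic algorithm that guarantees $1/n$-PROP1 when it is told each agent's *maximum item value* (MIV). Their proof tracks the first maximum-valued good of each agent, defines a rational potential function, and maintains two interlocking invariants by induction. Later potential arguments raised the ratio to $1/2$ (Du and Sun, 2026) and $19/30$ (Neoh and Teh, 2026).

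Our aim is a simpler proof of the theorem, and we do not compete with these constants. We show that it needs neither the record of maximum-valued goods nor a comparison of potential changes across agents.

### 1.1 Our Contributions and Paper Outline

**1. Bidding against adaptive adversaries (Section 3).** We prove that a repeated first-price auction guarantees $\alpha$-PROP1 with $\alpha=n/(1+2n\ln n)\ge 1/n$ (Theorem 3.1). This is our main proof, and it uses nothing from later sections. The unchanged auction also meets the bound of Choo et al. under one-sided prediction error (Corollary 3.2).

**2. The original algorithm (Section 4).** The theorem of Choo et al. names a particular algorithm. To cover its literal statement, we give a short analysis of that algorithm too (Theorem 4.1).

**3. Random allocation against non-adaptive adversaries (Section 5).** Replacing conservation of money by Markov's inequality gives the $\Omega(1/\log(n/\delta))$ guarantee for uniformly random allocation (Theorem 5.1).

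## 2. Preliminaries and Related Work

There are $n\ge2$ agents, indexed by $[n]=\{1,\dots,n\}$, and a set of goods $G=\{g_1,\dots,g_m\}$, indexed by arrival. Agent $i$ has a nonnegative additive valuation $v_i$. When $g_t$ arrives, the algorithm sees $v_1(g_t),\dots,v_n(g_t)$ and must give the good to one agent permanently. It is not told $m$. We write $A_i$ for the bundle of agent $i$, and $G^{(t)}=\{g_1,\dots,g_t\}$.

### 2.1 Fairness Notions

**Definition 2.1 ($\alpha$-PROP1).** Let $\alpha\in(0,1]$. An allocation is *$\alpha$-PROP1* if every agent $i$ with $A_i\ne G$ has a good $g\notin A_i$ with $v_i(A_i\cup\{g\})\ge\alpha\, v_i(G)/n$.

Let $h_i=\max_{g\in G\setminus A_i}v_i(g)$, with $h_i=0$ if $A_i=G$, and put $U_i=v_i(A_i)+h_i$. An allocation is $\alpha$-PROP1 exactly when

$$v_i(G)\le \frac n\alpha\,U_i\qquad\text{for all } i\in[n].\tag{1}$$

### 2.2 Maximum Item Value (MIV) Predictions

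Let $v_i^{\max}=\max_{g\in G}v_i(g)$. Before any good arrives, the algorithm receives predictions $p_1,\dots,p_n$. They have *one-sided error* $\varepsilon\in[0,1)$ if $(1-\varepsilon)p_i\le v_i^{\max}\le p_i$ for all $i$. They are *perfect* if this holds with $\varepsilon=0$.

Condition (1) is unaffected by rescaling $v_i$, so we divide $v_i$ by $p_i$ whenever $p_i>0$. All values of single goods then lie in $[0,1]$. An agent with $p_i=0$ values nothing and satisfies (1) automatically. For every other agent, a most valuable good is either in $A_i$ or a candidate for $h_i$. Therefore

$$U_i\ge v_i^{\max}\ge 1-\varepsilon.\tag{2}$$

### 2.3 Types of Adversaries

An *adaptive* adversary chooses each good, and when to stop, after seeing the earlier decisions. A *non-adaptive* adversary fixes the sequence beforehand. Our deterministic guarantees hold on every sequence consistent with the predictions, so they hold against both.

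### 2.4 Other Related Work

**Online PROP1.** The closest works are the three discussed above. Du and Sun (2026) obtain $1/2$ from a sum of reciprocal slacks, with three states per agent recording what has happened to her maximum-valued goods. They also obtain $\Omega(1/\log(nm))$ without predictions from an exponential potential. Neoh and Teh (2026) obtain $19/30$ from a different potential, and $n/(n+\kappa)$ from a reciprocal one when at most $\kappa$ agents value each good. They also give a shorter argument combining a $\Theta(1/\log n)$ ratio with an envy bound, so the order of our ratio is not new. Exponential potentials were used earlier for online envy by Benadè et al. (2018).

**Bidding and multiplicative weights.** Our ingredients are classical. Awarding a good to the highest bidder and compensating the others goes back to Knaster's procedure (Steinhaus, 1948). Payments recirculate among the players in Richman games (Lazarus et al., 1999) and in karma economies (Elokda et al., 2024). Gorokh et al. (2021) and Babaioff et al. (2021) derive fair-share guarantees in other models from bidding with artificial currency. Bounding one weight from below by a product, and from above by the total weight, is the standard multiplicative weights analysis (Littlestone and Warmuth, 1994; Arora et al., 2012). Our contribution is a bidding rule for which this analysis directly gives the $1/n$-PROP1 theorem for every $n\ge2$.

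## 3. Bidding with MIV Predictions

The algorithm keeps one number per agent, her balance $w_i$. The money is only an accounting device, and the algorithm places all bids itself.

> **Algorithm 1** (values normalized to $[0,1]$)
>
> Set $w_i\gets1$ for each agent $i$. When a good $g$ arrives:
>
> 1. Each agent $i$ bids $w_i\,v_i(g)$.
> 2. A highest bidder receives $g$, with ties broken arbitrarily.
> 3. She pays her bid, and the payment is split equally among all $n$ agents, herself included.

An agent who keeps losing goods that she values becomes exponentially rich. There are only $n$ units of money, so she cannot lose much without also winning.

**Theorem 3.1.** *Given perfect MIV predictions, Algorithm 1 returns an $\alpha$-PROP1 allocation with*

$$\alpha=\frac{n}{1+2n\ln n}\ \ge\ \frac1n .$$

*Proof.* No bid exceeds the bidder's balance, and money is conserved. Hence every balance stays in $[0,n]$.

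Fix an agent $i$ with $p_i>0$. Write $B=v_i(A_i)$, $L=v_i(G\setminus A_i)$, $h=h_i$ and $U=U_i=B+h$. If she wins a good of value $x$, her balance is multiplied by $1-x+x/n$. If she loses it, then $x\le h$, and her balance is multiplied by at least $1+x/n$, because the winning bid is at least hers. By convexity of $x\mapsto n^{-x}$ on $[0,1]$, and by $\ln(1+y)\ge y/(1+y)$, these factors satisfy

$$1-x+\frac xn\ \ge\ n^{-x}\qquad\text{and}\qquad 1+\frac xn\ \ge\ e^{x/(n+h)},\tag{3}$$

respectively. Multiplying over all goods gives $n\ge w_i\ge n^{-B}e^{L/(n+h)}$ at the end, that is,

$$L\le(n+h)(1+B)\ln n.\tag{4}$$

Since $U\ge1$ by (2) and $h\le1$, we have $1+B=(1-h)+U\le(2-h)U$. Also $(n+h)(2-h)=2n-(n-2)h-h^2\le 2n$. Thus

$$(n+h)(1+B)\le 2nU.\tag{5}$$

It follows that $v_i(G)=B+L\le(1+2n\ln n)\,U$, which is (1). Finally, $t\le\sinh t$ at $t=\ln n$ gives $2\ln n\le n-1/n$, so $1+2n\ln n\le n^2$. ∎

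Perfect accuracy entered the proof only through $U\ge1$, so overestimates are handled at once.

**Corollary 3.2.** *Given MIV predictions with one-sided error $\varepsilon\in[0,1)$, Algorithm 1 returns a $\beta$-PROP1 allocation with*

$$\beta=\frac{n(1-\varepsilon)}{1-\varepsilon+2n\ln n}\ \ge\ \frac{1-\varepsilon}{n-\varepsilon/n}.$$

*Proof.* Inequality (4) is unchanged. By (2), both $1$ and $U$ are at most $U/(1-\varepsilon)$, so (5) holds with $U/(1-\varepsilon)$ in place of $U$. Hence $v_i(G)\le\bigl(1+\frac{2n\ln n}{1-\varepsilon}\bigr)U=\frac n\beta U$. The lower bound on $\beta$ follows from $1+2n\ln n\le n^2$. ∎

The right-hand bound is that of Choo et al. (2026, Corollary 5.4). Their transformation takes $\varepsilon$ as an input, whereas Algorithm 1 does not.

**Discussion.** The reciprocal-potential proofs of Choo et al. and of Du and Sun have three tasks. They must account online for a maximum-valued good, keep every denominator positive, and show that one agent's decrease in potential covers the other agents' increases. The $19/30$ proof of Neoh and Teh also performs the first and the third. Here the maximum-valued good appears only after the allocation is complete, in (2). The updates are linear, so there are no denominators to protect. The third task disappears because the winner pays exactly what the agents collect. What remains is a calculation about a single agent.

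## 4. The Original Algorithm

We now treat the algorithm of Choo et al., which is stated for perfect predictions $p_1=\dots=p_n=1$. Let $g_{r_i}$ be the first good that agent $i$ values at $1$. At time $t$, put $a_i=1/(1+v_i(G^{(t)}))$ if $t<r_i$, and $a_i=1/v_i(G^{(t)})$ otherwise. Their algorithm allocates $g_t$ to minimize the resulting value of $\sum_i\phi_i$, where

$$\phi_i=\frac{a_i}{(n^2+n+1)\,a_i+n^2\,v_i(A_i\setminus\{g_{r_i}\})\,a_i-1}.$$

The proof below streamlines the reciprocal-potential arguments of Choo et al. (2026), Du and Sun (2026), and Neoh and Teh (2026). It averages over recipients with the weights of a Doob $h$-transform, for which each agent's one-step estimate is an identity.

**Theorem 4.1** (Choo et al., 2026, Theorem 5.2). *Given perfect MIV predictions, this algorithm returns a $1/n$-PROP1 allocation.*

*Proof.* Let $B_i$ and $L_i$ be agent $i$'s values for the goods she has so far won and lost, counting $g_{r_i}$ as worth $0$. Then $1/a_i=1+B_i+L_i$ and $v_i(A_i\setminus\{g_{r_i}\})=B_i$ at all times. With $k=n^2-1$, substitution gives

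$$\phi_i=\frac1{k s_i},\qquad\text{where}\quad s_i=\frac n{n-1}+B_i-\frac{L_i}{k}.$$

So the algorithm minimizes $\sum_i1/s_i$ at each step. We claim that all $s_i$ stay positive and $\sum_i1/s_i\le n-1$. Both hold initially.

Suppose they hold before a good arrives, and let $x_i\in[0,1]$ be its counted value for agent $i$. Then $s_i$ becomes $s_i^+=s_i+x_i$ if she wins and $s_i^-=s_i-x_i/k$ if she loses. Since $s_i^++ks_i^-=(k+1)s_i$, we may write

$$q_i=\frac{s_i^+}{(k+1)s_i},\qquad 1-q_i=\frac{k\,s_i^-}{(k+1)s_i}.$$

The $q_i$ are positive, and

$$\sum_i q_i\le\frac{n+\sum_i1/s_i}{k+1}\le\frac{2n-1}{k+1}\le1.$$

As $n\ge2$, each $q_i$ is less than $1$, so $s_i^->0$. The two formulas above give $q_i/s_i^++(1-q_i)/s_i^-=1/s_i$. Put $d_i=1/s_i^--1/s_i^+\ge0$. After the algorithm's choice, the sum of reciprocals is

$$\sum_i\frac1{s_i^-}-\max_i d_i\ \le\ \sum_i\Bigl(\frac1{s_i^-}-q_id_i\Bigr)=\sum_i\frac1{s_i},$$

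which proves the claim.

At the end, $s_i\ge1/(n-1)$, that is, $L_i\le k(1+B_i)$. Moreover $U_i\ge1+B_i$, whether or not agent $i$ holds $g_{r_i}$. Hence $v_i(G)=1+B_i+L_i\le(k+1)U_i=n^2U_i$. ∎

The induction needs only $k+1\ge2n-1$. Minimizing $\sum_i1/s_i$ with $k=2n-2$ therefore guarantees $\frac{n}{2n-1}$-PROP1, so the same lines also recover the known ratio $1/2$.

## 5. Random Allocations

Let RAND give each good to an independent, uniformly random agent, using no predictions. Choo et al. (2026, Theorem 4.1) use Bernstein's inequality to show that it achieves the ratio $3/(32\ln(n/\delta))$ with probability at least $1-\delta$. This also follows from Section 3, because under RAND the factors in (3) conserve money in expectation.

**Theorem 5.1.** *Let $\delta\in(0,1)$. On any sequence fixed in advance, with probability at least $1-\delta$, RAND returns an $\alpha$-PROP1 allocation with*

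$$\alpha=\frac{n}{1+2n\ln(n/\delta)}\ \ge\ \frac1{3\ln(n/\delta)}.$$

*Proof.* For the analysis, scale each nonzero valuation so that $v_i^{\max}=1$, and put

$$W_i=\prod_{g\in A_i}\Bigl(1-v_i(g)+\frac{v_i(g)}n\Bigr)\prod_{g\notin A_i}\Bigl(1+\frac{v_i(g)}n\Bigr).$$

The factors of different goods are independent and positive, and each has mean $1$. So $\mathbb E[\sum_iW_i]=n$. By Markov's inequality, with probability at least $1-\delta$ every $W_i$ is at most $n/\delta$.

In that event, fix an agent with a nonzero valuation and use the notation of Theorem 3.1. By (3), $n/\delta\ge n^{-B}e^{L/(n+h)}$. Together with (5), this gives

$$L\le(n+h)(1+B)\ln(n/\delta)\le2nU\ln(n/\delta).$$

Adding $B\le U$ yields (1). The lower bound on $\alpha$ uses $n\ln(n/\delta)\ge1$. ∎

## 6. Conclusion

The $1/n$-PROP1 guarantee under MIV predictions follows from the fact that no bidder can hold more than all the money. The same calculation covers conservative predictions and random allocation. Our bound for the auction is of order $1/\log n$, while constant ratios are attainable. It would be interesting to know whether a bidding rule with an equally short analysis reaches a constant.
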